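\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\DeclareMathOperator{\re}{Re}

\title{A short proof that dense sets contain many solutions to invariant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ko\'sciuszko showed that a subset of $\{1,\dots,N\}$ of density $\alpha$ contains at
least $\exp(-C\log^7(2/\alpha))N^{k-1}$ solutions to any invariant equation in $k\geq4$
variables. We give a short, self-contained proof, which uses neither Chang's lemma, nor
regular Bohr sets, nor $L_p$ almost-periodicity. It gives the exponent $5+o(1)$ in place
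of $7$.
\end{abstract}
\maketitle

\section{Introduction}
A linear equation in $k$ variables
\begin{equation}\label{eq:main}
a_1x_1+a_2x_2+\cdots+a_kx_k=0,
\end{equation}
with non-zero integer coefficients, is called invariant if $a_1+\cdots+a_k=0$. A solution
is trivial if $x_1=\cdots=x_k$. The study of such equations in dense sets goes back to
Roth~\cite{roth}, who showed that a set $A\subseteq\{1,\dots,N\}$ with only trivial
solutions to $x+y=2z$ has at most $CN/\log\log N$ elements. Bounds of the same shape as
Behrend's construction~\cite{behrend} came first for longer equations. Schoen and
Shkredov~\cite{many} obtained them for six variables, and Schoen and Sisask~\cite{schoen}
proved
\[|A|\leq\exp(-c\log^{1/7}N)N\]
for four. Kelley and Meka~\cite{kelley} later reached three variables, with a smaller
exponent.

One can also ask how many solutions a set of given density must contain. Improving a bound
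of Bloom~\cite{bloom}, Ko\'sciuszko~\cite{kos} proved the following. Here and below,
constants may depend on the equation.

\begin{theorem}[Ko\'sciuszko]\label{thm:kos}
If $A\subseteq\{1,\dots,N\}$ has size $\alpha N>0$, then an invariant
equation~\eqref{eq:main} with $k\geq4$ has at least
$\exp(-C\log^7(2/\alpha))N^{k-1}$ solutions in $A^k$.
\end{theorem}

The purpose of this paper is to give a simpler proof. With no extra work it yields a
sharper statement, of which Theorem~\ref{thm:kos} is an immediate consequence.

\begin{theorem}\label{thm:main}
Under the assumptions of Theorem~\ref{thm:kos}, the number of solutions is at least
\[\exp\bigl(-C\log^5(2/\alpha)\log\log(4/\alpha)\bigr)N^{k-1}.\]
\end{theorem}

It is also shown in~\cite{kos} that for long equations the exponent $1/7$ of Schoen and
Sisask can be brought arbitrarily close to $1/6$. That result follows as well.

\begin{corollary}\label{cor:free}
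Let $N\geq3$. If $A\subseteq\{1,\dots,N\}$ contains only trivial solutions to an invariant
equation in $k\geq4$ variables, then
\[|A|\leq2\exp\bigl(-c(\log N/\log\log N)^{1/5}\bigr)N.\]
\end{corollary}

We claim no priority for this exponent. A bound for solution-free sets with exponent
$1/5+o(1)$ is attributed to Schoen in~\cite[Section~7.3]{ks}; we have not seen its proof.

The proof in~\cite{kos} follows Sanders~\cite{sanders} and Schoen and
Sisask~\cite{schoen}. It quotes the $L_p$ almost-periodicity theorem of Croot and
Sisask~\cite{croot}, convolves the set of almost-periods with itself many times, and
quotes Sanders's local form of Chang's lemma~\cite{chang} to pass to a Bohr set. All of
this is done relative to regular Bohr sets, in two cases according to the size of a set
of popular sums. Recently Fei~\cite{fei} and Hosseini, Kelley and Lovett~\cite{hkl} saved
a logarithm in almost-periodicity, and the argument of~\cite{hkl} needs no repeated
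convolution. Their main theorems concern sets which are dense in the whole group, and both
proofs still rely on Chang's lemma.

We simplify the argument by never constructing a Bohr set of almost-periods. Instead we
allow a density increment on any measure whose logarithm varies slowly along a Bohr set.
Such a measure can be multiplied by a Riesz product, and one application of H\"older's
inequality shows that a randomly chosen Riesz product does what is needed
(Lemma~\ref{lem:riesz}). This replaces the large spectrum, Chang's lemma and its
localization, and the question of regularity does not arise. Apart from standard
inequalities, we quote only Fourier inversion, Parseval's identity and Bertrand's
postulate.

Several ideas are borrowed. The sampling in Lemma~\ref{lem:key} is the exponential form of
the Croot--Sisask argument due to Hosseini, Kelley and Lovett~\cite[Lemma~9]{hkl}. We add
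a weight and use a product for which a variance computation suffices. Riesz products are
classical in this subject: Sanders~\cite{other} used correlation with them to get density
increments, and the closest relative of Lemma~\ref{lem:riesz} that we know is Lee's
approximation theorem~\cite{lee}. Exponentially smoothed Bohr sets appear in
Green~\cite{green}. The averaging in Lemma~\ref{lem:local} goes back to
Bourgain~\cite{bourgain}, and passing at once to a set with no further increment is the
point of view of~\cite{kelley}. The final step is a weighted form of the observation,
used in~\cite{schoen}, that two sumsets must meet if each fills more than half of a Bohr
set.

We will work in $G=\mathbb{Z}/p\mathbb{Z}$, where $p$ is a prime with
$\sigma N<p\leq2\sigma N$ and $\sigma=|a_1|+\cdots+|a_k|$. Every $a_i$ is invertible in
$G$, and a tuple in $A^k$ solves~\eqref{eq:main} modulo $p$ only if it does so in the
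integers.

\section{Notation}
The equation is fixed from now on, and $c,C$ denote positive constants depending only on
it. We choose an integer $L$ such that
\[|A|\geq e^{-L}p\qquad\text{and}\qquad L_0\leq L\leq C\log(2/\alpha).\]
Here $L_0$ is a sufficiently large constant, again depending only on the equation, and we
use the inequality $L\geq L_0$ without comment. The other parameters are
\[K=L^7,\qquad \delta=10^{-5}/L,\qquad M=10^7L^2,\qquad r=300LM.\]

For $f,g:G\to\mathbb{R}$ and a character $\gamma\in\widehat G$ we write
\[\langle f,g\rangle=\sum_{x\in G}f(x)g(x),\qquad \|f\|^2=\langle f,f\rangle,\qquad
\widehat f(\gamma)=\sum_{x\in G}f(x)\overline{\gamma(x)}.\]
A measure always means a probability measure. We view it as a function with sum $1$ and
put $\mu(E)=\sum_{x\in E}\mu(x)$. The dilate $\{ux:x\in E\}$ is denoted by $u\cdot E$. For
$\Gamma\subseteq\widehat G$ let
\[|x|_\Gamma=\max_{\gamma\in\Gamma}|1-\gamma(x)|,\]
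with $|x|_\emptyset=0$. Then $|{-x}|_\Gamma=|x|_\Gamma$ and
$|x+y|_\Gamma\leq|x|_\Gamma+|y|_\Gamma$.

\section{Tools for finding slowly varying measures}
Let $s\geq0$ be an integer. We say that a measure $\mu$ on $G$ has \emph{level $s$} if
there is a set $\Gamma$ of at most $rs$ characters such that
\begin{equation}\label{eq:level}
\mu(x+t)\leq\exp(K^{4s}|t|_\Gamma)\,\mu(x)\qquad\text{for all }x,t\in G.
\end{equation}
These measures form a compact set, which contains the uniform measure and grows with $s$.
For $E\subseteq G$ define
\[D_s(E)=\max\{\mu(E):\mu\text{ has level }s\},\]
so that $|E|/p\leq D_s(E)\leq1$. If $\mu$ has level $s$ and $u\neq0$, then so does
$x\mapsto\mu(ux+v)$, with the characters $\gamma^u$ in place of $\gamma$. Hence
\begin{equation}\label{eq:affine}
D_s(u\cdot E+v)=D_s(E)\qquad\text{for all }u,v\in G,\ u\neq0.
\end{equation}

Call a pair $(s,\Gamma)$ \emph{admissible} if $0\leq s<40kL$ and $|\Gamma|\leq rs$. To
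such a pair we attach, for $0\leq j\leq3$, a Bohr set and a measure
\[B_j=\{x\in G:K^{4s+j}|x|_\Gamma\leq1/L\},\qquad
\beta_j(x)=\frac{1}{Z_j}\exp(-K^{4s+j}|x|_\Gamma),\]
where $Z_j$ is the normalizing constant. They are symmetric about $0$, the sets $B_j$
decrease with $j$, and every $\beta_j$ has level $s+1$. The next proposition is all that
we need to know about Bohr sets.

\begin{proposition}\label{prop:bohr}
There is $H\leq CL^5\log L$ such that for every admissible pair
\begin{align}
e^{-1/L}\leq\beta_j(x+t)/\beta_j(x)&\leq e^{1/L}
 &&\text{for }x\in G,\ t\in B_j,\label{eq:shift}\\
\beta_j(x)&\leq e^{H}/p&&\text{for }x\in G,\label{eq:size}\\
\beta_{j+1}(G\setminus B_j)&\leq e^{-L^5}&&\text{for }j\leq2.\label{eq:tail}
\end{align}
\end{proposition}
\begin{proof}
The triangle inequality gives~\eqref{eq:shift}. Put $R=K^{4s+j}$ and cut the unit circle
into $7R$ equal arcs. For at least $(7R)^{-|\Gamma|}p$ elements $x$, the points
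$(\gamma(x))_{\gamma\in\Gamma}$ lie in one product of arcs. Subtracting one of these
elements from all of them, we get equally many $x$ with $R|x|_\Gamma\leq1$. Since
$|\Gamma|\leq CL^4$ and $\log(7R)\leq CL\log L$, it follows that
\[Z_j\geq e^{-1}(7R)^{-|\Gamma|}p\geq e^{-H}p,\]
which proves~\eqref{eq:size}. For $x\notin B_j$ we have
$K^{4s+j+1}|x|_\Gamma>K/L=L^6$, so $\beta_{j+1}(x)\leq e^{H-L^6}/p$. Summing over $x$
gives~\eqref{eq:tail}.
\end{proof}

The following lemma takes the place of Chang's lemma. It says that if a function
correlates strongly with many translates of another one, then its support carries most of
a measure of the next level.

\begin{lemma}\label{lem:riesz}
Let $(s,\Gamma)$ be admissible. Let $g,h:G\to\mathbb{R}$ satisfy $\|g\|=\|h\|=1$, let $h$
vanish outside a set $E$, and put $\varphi(t)=\langle g(\cdot+t),h\rangle$. If
\[\beta_3(\{t:\varphi(t)\geq0.95\})\geq0.99^r,\]
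then $D_{s+1}(E)\geq0.81$.
\end{lemma}
\begin{proof}
We have $\varphi=\sum_\gamma c_\gamma\gamma$ with
$c_\gamma=\widehat g(\gamma)\overline{\widehat h(\gamma)}/p$. By the Cauchy--Schwarz
inequality and Parseval's identity, $w=\sum_\gamma|c_\gamma|$ is at most $1$. Choose a
character $\gamma$ at random with probability $|c_\gamma|/w$ and put
$\omega=wc_\gamma/|c_\gamma|$. Then $|\omega|\leq1$ and
$\E\re(\omega\gamma(t))=\varphi(t)$. With $r$ independent choices we form the Riesz
product
\[P(t)=\prod_{i=1}^r\bigl(2+\re(\omega_i\gamma_i(t))\bigr).\]
Its expectation is $\psi(t)^r$, where $\psi=2+\varphi\geq1$.

By assumption $(\sum_t\beta_3(t)\psi(t)^r)^{1/r}\geq0.99\cdot2.95>2.9$, so H\"older's
inequality gives
\[\sum_t\beta_3(t)\psi(t)^{r+1}\geq\Bigl(\sum_t\beta_3(t)\psi(t)^r\Bigr)^{1+1/r}
\geq2.9\sum_t\beta_3(t)\psi(t)^r.\]
In other words, $\sum_t\beta_3(t)P(t)(\varphi(t)-0.9)$ has non-negative expectation. Fix
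$P$ for which this sum is non-negative, and let $\nu$ be the measure proportional to
$\beta_3P$. Since $h(y-t)=0$ unless $t\in y-E$, the Cauchy--Schwarz inequality yields
\[0.9\leq\sum_t\nu(t)\varphi(t)=\sum_{t,y}\nu(t)g(y)h(y-t)
\leq\Bigl(\sum_yg(y)^2\,\nu(y-E)\Bigr)^{1/2}\|h\|.\]
Thus $\nu(y-E)\geq0.81$ for some $y$.

By~\eqref{eq:affine} it remains to check that $\nu$ has level $s+1$. The $i$-th factor of
$P$ is at least $1$, and a shift by $t$ changes it by at most $|1-\gamma_i(t)|$, hence
multiplies it by at most $\exp|1-\gamma_i(t)|$. Writing
$\Gamma'=\Gamma\cup\{\gamma_1,\dots,\gamma_r\}$, we obtain
\[\nu(x+t)/\nu(x)\leq\exp\bigl((K^{4s+3}+r)|t|_{\Gamma'}\bigr)
\leq\exp\bigl(K^{4s+4}|t|_{\Gamma'}\bigr).\qedhere\]
\end{proof}

\section{Sets with no density increment}
Suppose that passing from $\beta_1$ to a measure of level $s+1$ cannot raise the density
of a set by a factor larger than $10/9$. We show that very few small translates of this
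set can be nearly contained in a given half of the group.

\begin{lemma}\label{lem:key}
Let $(s,\Gamma)$ be admissible and let $A',S\subseteq G$ satisfy
\[|A'|\geq e^{-L}p,\qquad\beta_1(A')\geq0.9D_{s+1}(A'),\qquad\beta_1(S)\leq0.51.\]
Let $X$ have the distribution $\beta_1$ conditioned on $A'$, and put
$F(y)=\Prob(X+y\in S)$. Then
\[\beta_2(\{y:F(y)\geq0.9\})\leq e^{-2L}.\]
\end{lemma}
\begin{proof}
Write $D=D_{s+1}(A')\geq e^{-L}$ and $E=\{y\in B_1:F(y)\geq0.8\}$.
By~\eqref{eq:shift}, every $y\in E$ satisfies
\[0.72D\leq F(y)\beta_1(A')=\sum_{z\in S}\beta_1(z-y)1_{A'}(z-y)
\leq e^{1/L}\sum_{z\in S}\beta_1(z)1_{A'}(z-y).\]
Sum this over $y\in E$ against any measure $\nu$ of level $s+1$. As $\nu(z-A')\leq D$
by~\eqref{eq:affine}, we get $0.72\,\nu(E)\leq0.51e^{1/L}$. Therefore
\begin{equation}\label{eq:small}
D_{s+1}(E)\leq0.75.
\end{equation}
We assume that the conclusion of the lemma fails and use Lemma~\ref{lem:riesz} to
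contradict~\eqref{eq:small}.

For a tuple $\bx=(x_1,\dots,x_M)\in G^M$ define the positive function
\[g_{\bx}(y)=\beta_2(y)^{1/2}\prod_{i=1}^M\bigl(1+\delta1_S(x_i+y)\bigr).\]
Let $\bX$ consist of $M$ independent copies of $X$, and set
\[f=\E g_{\bX}=\beta_2^{1/2}(1+\delta F)^M,\qquad h=f1_E.\]
We first show that $g_{\bX}$ is usually close to $h$. Recall that $\delta M=100L$ and
$\delta^2M=10^{-3}$. The $M$ factors of the product are independent, and each has mean at
least $1$ and variance at most $\delta^2$. Hence
$\E g_{\bX}(y)^2\leq(1+\delta^2)^Mf(y)^2$, and so
\[\E\|g_{\bX}-f\|^2\leq(e^{0.001}-1)\|f\|^2\leq0.002\|f\|^2.\]
For $0\leq\theta\leq1$ the number $(1+\theta\delta)^{2M}$ lies between
$e^{200\theta L-1}$ and $e^{200\theta L}$. Thus our assumption and~\eqref{eq:tail} give,
respectively,
\[\|f\|^2\geq e^{-2L}e^{180L-1}\qquad\text{and}\qquad
\|f-h\|^2\leq e^{160L}+e^{-L^5}e^{200L}.\]
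It follows that $\|f-h\|^2\leq0.001\|f\|^2$ and $\|h\|^2\geq0.999\|f\|^2$, whence
\[\E\|g_{\bX}-h\|^2=\E\|g_{\bX}-f\|^2+\|f-h\|^2\leq0.005\|h\|^2.\]
Call $\bx\in G^M$ \emph{good} if $\|g_{\bx}-h\|^2\leq0.01\|h\|^2$. By Markov's inequality
$\bX$ is good with probability at least $1/2$. Every good $\bx$ satisfies
\begin{equation}\label{eq:good}
\langle g_{\bx},h\rangle\geq\tfrac12\bigl(\|g_{\bx}\|^2+0.99\|h\|^2\bigr)
\geq0.99\|g_{\bx}\|\|h\|.
\end{equation}

Next we find one tuple with many good translates $\bx+t=(x_1+t,\dots,x_M+t)$. The
distribution of $X$ is pointwise at most $e^{2L}\beta_1$, so the good tuples have measure
at least $\frac12e^{-2LM}$ with respect to the product measure $\beta_1^{\otimes M}$.
By~\eqref{eq:shift}, for every $t\in B_2\subseteq B_1$ we have
\[\beta_1^{\otimes M}(\{\bx:\bx+t\text{ is good}\})\geq\tfrac12e^{-2LM-M/L}.\]
Sum this over $t\in B_2$ against $\beta_3$, noting that $\beta_3(B_2)\geq1/2$
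by~\eqref{eq:tail}. We obtain a tuple $\bx$ for which the set
$T=\{t\in B_2:\bx+t\text{ is good}\}$ satisfies
\[\beta_3(T)\geq\tfrac14e^{-2LM-M/L}\geq e^{-3LM}\geq0.99^r.\]

Let $t\in T$. The ratio
$g_{\bx}(y+t)/g_{\bx+t}(y)=(\beta_2(y+t)/\beta_2(y))^{1/2}$ lies between $e^{-1/(2L)}$ and
$e^{1/(2L)}$ by~\eqref{eq:shift}. Since $h\geq0$, applying~\eqref{eq:good} to $\bx+t$
gives
\[\langle g_{\bx}(\cdot+t),h\rangle\geq0.99e^{-1/(2L)}\|g_{\bx+t}\|\|h\|
\geq0.99e^{-1/L}\|g_{\bx}\|\|h\|\geq0.95\|g_{\bx}\|\|h\|.\]
Lemma~\ref{lem:riesz}, applied to $g_{\bx}/\|g_{\bx}\|$ and $h/\|h\|$, now shows that
$D_{s+1}(E)\geq0.81$, contrary to~\eqref{eq:small}.
\end{proof}

It remains to find a place where the assumption of Lemma~\ref{lem:key} holds for the
dilates of $A$ that occur in the equation. The first two variables will be weighted by
$\beta_1$ and the others by the narrower measure $\beta_2$, so we write
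\[\lambda_1=\lambda_2=\beta_1,\qquad\lambda_3=\cdots=\lambda_k=\beta_2.\]

\begin{lemma}\label{lem:local}
There are an admissible pair $(s,\Gamma)$ and an element $x_0\in G$ such that the sets
$A_i=a_i\cdot(A-x_0)$ satisfy $\lambda_i(A_i)\geq0.9D_{s+1}(A_i)$ for $1\leq i\leq k$.
\end{lemma}
\begin{proof}
Let $\epsilon=1/(20k)$. All the numbers $D_s(A)$ lie in $[e^{-L},1]$, while
$(1-\epsilon)^{40kL}<e^{-L}$. Hence there is $s<40kL$ with $D_s(A)\geq(1-\epsilon)D$,
where $D=D_{s+1}(A)$. Take a measure $\mu$ of level $s$ with $\mu(A)=D_s(A)$, and let
$\Gamma_0$ be its set of characters in~\eqref{eq:level}.

Put $a=a_1a_2\cdots a_k$ and let $\Gamma$ consist of the characters
$y\mapsto\gamma(a^{-1}y)$ with $\gamma\in\Gamma_0$. The pair $(s,\Gamma)$ is admissible.
Since $a/a_i$ is an integer, the triangle inequality gives
\[|a_i^{-1}y|_{\Gamma_0}=|(a/a_i)y|_\Gamma\leq|a|\,|y|_\Gamma.\]
So by~\eqref{eq:level} we have $\mu(A-a_i^{-1}y)\geq e^{-|a|/L}\mu(A)$ for $y\in B_0$.
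Also $\lambda_i(B_0)\geq1-e^{-L^5}$, by~\eqref{eq:tail} and the inclusion
$B_1\subseteq B_0$. Therefore
\[\sum_x\mu(x)\,\lambda_i\bigl(a_i\cdot(A-x)\bigr)
=\sum_y\lambda_i(y)\,\mu(A-a_i^{-1}y)\geq(1-2\epsilon)D.\]
By~\eqref{eq:affine} we have $D_{s+1}(a_i\cdot(A-x))=D$ for all $i$ and $x$. As
$\lambda_i$ has level $s+1$, the $k$ differences $D-\lambda_i(a_i\cdot(A-x))$ are
non-negative. We have just seen that their sum has $\mu$-average at most
$2k\epsilon D=0.1D$, so for some $x=x_0$ all of them are at most $0.1D$.
\end{proof}

\section{Counting the solutions}
We split the equation into two sides and show that their distributions overlap.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(s,\Gamma)$, $x_0$ and $A_1,\dots,A_k$ from Lemma~\ref{lem:local}. Let
$Y_1,\dots,Y_k$ be independent, where $Y_i$ has the distribution $\lambda_i$ conditioned
on $A_i$. Since $|A_i|=|A|\geq e^{-L}p$, we have $\lambda_i(A_i)\geq0.9e^{-L}$. Together
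with~\eqref{eq:size} this gives
\begin{equation}\label{eq:law}
\Prob(Y_i=y)\leq2e^L\lambda_i(y)\leq2e^{L+H}/p.
\end{equation}
Put $W=Y_5+\cdots+Y_k$, with $W=0$ if $k=4$. Let $u$ and $v$ be the distributions of
$Y_1+Y_3$ and $-(Y_2+Y_4+W)$. We claim that
\begin{equation}\label{eq:half}
u(S)\leq0.95\quad\text{and}\quad v(S)\leq0.95\qquad\text{whenever }\beta_1(S)\leq1/2.
\end{equation}
Indeed, if $\beta_1(S')\leq0.51$, then Lemma~\ref{lem:key} for $A_1$
and~\eqref{eq:law} for $Y_3$ give
\[\Prob(Y_1+Y_3\in S')\leq0.9+2e^Le^{-2L}\leq0.91,\]
and the same bound holds for $Y_2+Y_4$. Taking $S'=S$ proves the claim for $u$.
By~\eqref{eq:tail} and~\eqref{eq:law}, all of $Y_5,\dots,Y_k$ lie in $B_1$, except with
probability at most $2ke^{L-L^5}\leq0.04$. When they do, \eqref{eq:shift} and the symmetry
of $\beta_1$ show that $\beta_1(-S-W)\leq e^{k/L}/2\leq0.51$. Conditioning on
$Y_5,\dots,Y_k$ and taking $S'=-S-W$ proves the claim for $v$.

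Now let $S=\{x:u(x)>v(x)\}$. We can apply~\eqref{eq:half} either to $S$ or to its
complement, and in both cases
\[\sum_x\min(u(x),v(x))=u(G\setminus S)+v(S)\geq\frac1{20}.\]
By independence and the Cauchy--Schwarz inequality,
\[\Prob(Y_1+\cdots+Y_k=0)=\sum_xu(x)v(x)\geq\sum_x\min(u(x),v(x))^2\geq\frac1{400p}.\]
In view of~\eqref{eq:law}, the number of tuples
$(y_1,\dots,y_k)\in A_1\times\cdots\times A_k$ with sum $0$ is at least
\[\frac1{400p}\Bigl(\frac{p}{2e^{L+H}}\Bigr)^k\geq\exp(-CL^5\log L)N^{k-1}.\]
For each of them the elements $x_i=x_0+a_i^{-1}y_i$ belong to $A$, and they
solve~\eqref{eq:main} because the equation is invariant. Different tuples give different
solutions. As $L\leq C\log(2/\alpha)$, the theorem follows.
\end{proof}

\section{Application to solution-free sets}
\begin{proof}[Proof of Corollary~\ref{cor:free}]
We may assume that $\alpha=|A|/N\geq1/N$. There are at most $N$ trivial solutions, so
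Theorem~\ref{thm:main} gives
\[(k-2)\log N\leq C\log^5(2/\alpha)\log\log(4N).\]
Hence $\log(2/\alpha)\geq c(\log N/\log\log N)^{1/5}$, which is the stated bound.
\end{proof}

\end{document}
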